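\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lam}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\title[The structure theorem for semi-parabolic H\'enon maps]
{A short proof of the structure theorem for semi-parabolic H\'enon maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H_{c,a}(x,y)=(x^2+c+ay,ax)$ be a complex H\'enon map with a
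semi-parabolic fixed point, close to a parabolic polynomial $p$. Radu and
Tanase proved that, inside a bidisk, the set $J^+$ is a trivial disk bundle
over the Julia set $J_p$, on which $H_{c,a}$ is conjugate to an explicit
solenoidal map. We give a short, self-contained proof of their theorem. The
parabolic point is used only to show that orbits passing near the line $x=0$
stay bounded. The bundle structure then follows from the theorems of Montel and
Hurwitz, and the conjugacy from the Banach fixed point theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Consider the complex H\'enon maps
\[
H_{c,a}(x,y)=(x^2+c+ay,\ ax),\qquad a\neq0 .
\]
We write $K^+$ for the set of points whose forward orbit is bounded, and
$J^+=\partial K^+$. As $a\to0$ the map degenerates to a quadratic polynomial,
and one would like to describe $J^+$ in terms of that polynomial. For hyperbolic
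polynomials this was done by Hubbard and Oberste-Vorth \cite{HOV2} and by
Forn{\ae}ss and Sibony \cite{FS}. The parabolic case was settled by Radu and
Tanase \cite{RT1}, following Radu's thesis \cite{R}.

To state their result, fix a primitive $q$-th root of unity $\lambda$, with
$q\geq1$. Let $\mathcal P_\lambda$ be the curve of parameters $(c,a)$ such that
$\lambda$ is an eigenvalue of $DH_{c,a}$ at some fixed point. Fix also $r>3$, and
put $V=\D_r\times\D_r$, where $\D_r=\{|z|<r\}$.

\begin{thm}[\textbf{Structure Theorem} \cite{RT1}]\label{thm:main}
Let $p(x)=x^2+c_0$ have a fixed point of multiplier $\lambda$, and let $J_p$ be
its Julia set. There is $\delta>0$ with the following property. If
$(c,a)\in\mathcal P_\lambda$ and $0<|a|<\delta$, then there is a homeomorphism
$\Phi:J_p\times\D_r\to J^+\cap V$ for which the diagram
\[
\begin{CD}
J_p\times\D_r @>\Phi>> J^+\cap V\\
@V\psi_aVV @VV H_{c,a}V\\
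J_p\times\D_r @>\Phi>> J^+\cap V
\end{CD}
\]
commutes, where
\[
\psi_a(\zeta,z)=\left(p(\zeta),\ a\zeta-\frac{a^2z}{p'(\zeta)}\right).
\]
\end{thm}

The proof below works for closed disks as well. It shows that each
$\Phi(\{\zeta\}\times\D_r)$ is the graph of a holomorphic function of $y$ which
depends holomorphically on $a$. It also recovers the following complement from
\cite{RT1}.

\begin{cor}[\textbf{Stability}]\label{cor:stability}
The maps $\psi_a$ with $0<|a|<\delta$ are all topologically conjugate on
$J_p\times\D_r$. Hence so are the corresponding H\'enon maps on $J^+\cap V$.
\end{cor}

The proof in \cite{RT1}, which is adapted to nearby parameters in \cite{RT2}, is
the only earlier one that we know. It constructs normalizing coordinates along
the strong stable manifold, uniformly in $a$, and a weakly expanded metric near
$J^+$. It then obtains $J^+\cap V$ from Browder's fixed point theorem, as an image
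of $\mathbb S^1\times\D_r$, and determines the identifications. The passage to
$\psi_a$ uses Hamstrom's theorem on homeomorphism groups of surfaces.

Our proof needs none of these tools. In particular it uses no expansion along
$J^+$, no stable manifolds, and no local connectivity of $J_p$. It has three steps.
\begin{enumerate}
\item For small $a$, a fixed tube around the line $x=0$ lies in $K^+$
(Section~\ref{sec:trap}). A finite jet at the fixed point suffices for this.
\item Escaping orbits avoid the tube, so the preimages of the lines $x=w$,
$|w|=3$, are disjoint graphs over the variables $(a,y)$. Their limits are disjoint
and fill $J^+$. Setting $a=0$ labels these limits by the points of $J_p$
(Section~\ref{sec:motion}).
\item In the resulting coordinates the H\'enon map is $\psi_a+\bigO(a^3)$. A
cut-off and a contraction remove the error (Section~\ref{sec:conj}).
\end{enumerate}

\begin{remark}
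Each step has a classical source. The first is the petal construction of Leau and
Fatou, carried to semi-parabolic germs by Ueda \cite{U} and Hakim \cite{Ha}, and
to this family in \cite{RT1}. The second is the stability argument of
Ma\~n\'e, Sad and Sullivan \cite{MSS} and Lyubich \cite{L}, including the proof of
their $\lambda$-lemma, with $y$ treated as an extra parameter. The third imitates
the usual proof of the Hartman--Grobman theorem. Holomorphic motions have been
applied to H\'enon maps many times, for example in \cite{BS,BV,DL}. Lyubich and
Peters \cite{LP} study the vertical lamination of $J^+$ under a dominated
splitting. Holomorphic dependence down to $a=0$ is used for hyperbolic $p$ in
\cite{LR,Mu}. From \cite{RT1} we keep the idea of pulling back vertical lines,
the use of Hurwitz's theorem to compare the limit disks, the intermediate map
$\sigma$, and the form of the expansion in Lemma~\ref{lem:expansion}. No result
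of these papers is assumed.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

A fixed point of $H_{c,a}$ has the form $(x,ax)$, and $\lambda$ is an eigenvalue
there if and only if $\lambda^2-2x\lambda-a^2=0$. So $\mathcal P_\lambda$ is the
graph of the even polynomial
\[
c(a)=(1-a^2)\alpha-\alpha^2,\qquad\text{where}\quad
\alpha=\frac{\lambda+\mu}{2},\quad \mu=-\frac{a^2}{\lambda}.
\]
The fixed point is $(\alpha,a\alpha)$, with eigenvalues $\lambda$ and $\mu$. We
have $c_0=c(0)=\lambda/2-\lambda^2/4$, and the parabolic point of $p$ is
$\lambda/2$.

We write $H_a=H_{c(a),a}$, with the corresponding sets $K_a^+$ and $J_a^+$, and we
allow $a=0$. Since $H_0(x,y)=(p(x),0)$, we have $J_0^+=J_p\times\C$. Put
\[
(x_n,y_n)=H_a^{\circ n}(x,y),\qquad n\geq0 .
\]
Then $x_n=x_n(a,x,y)$ is a polynomial, monic of degree $2^n$ in $x$.

We use two classical facts about $p$.
\begin{itemize}
\item[(P1)] The orbit of $0$ converges to $\lambda/2$ and never lands on it.
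\item[(P2)] The function $p^{\circ q}(x)-x$ has a zero of order exactly $q+1$ at
$\lambda/2$.
\end{itemize}
Indeed, the order is $\nu q+1$, where $\nu\geq1$ is the number of cycles of
attracting petals, and the basin of each cycle contains a critical point
\cite[\S10]{M}. The only critical point of $p$ is $0$.

The next lemma is the usual filtration of \cite{HOV1}.

\begin{lemma}[\textbf{Escape}]\label{lem:escape}
Assume that $|c(a)|\leq2$, $3r|a|\leq1$ and $|y|<3r$. If $n$ is the first index
with $|x_n|\geq3$, then $|y_k|<3r$ for $k\leq n$, and $|x_{k+1}|\geq2|x_k|$ for
$k\geq n$. Consequently
\[
(x,y)\in K_a^+\iff |x_k|<3\ \text{for all }k\iff |x_k|\leq3\ \text{for all }k .
\]
\end{lemma}

\begin{proof}
For $1\leq k\leq n$ we have $|y_k|=|ax_{k-1}|<3r$. Thus $(x_n,y_n)$ lies in the
region $\{|x|\geq3,\ |y|\leq r|x|\}$. In this region
\[
|x^2+c(a)+ay|\geq|x|\left(3-\tfrac23-\tfrac13\right)=2|x|,
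\]
and $|ax|\leq|x|$, so the region is forward invariant.
\end{proof}

\section{An attracting region, uniform in the parameter}\label{sec:trap}

Let $|a|\leq1/2$. Put $u=x-\alpha$ and $v=y-a\alpha$, so that $H_a$ becomes
$(u,v)\mapsto((\lambda+\mu)u+av+u^2,\ au)$. The coordinates
\[
s=u+\frac{a}{\lambda}v,\qquad t=v-\frac{a}{\lambda}u
\]
diagonalize the linear part. With the subscript $1$ denoting composition with
$H_a$, we get
\begin{equation}\label{eq:st}
s_1=\lambda s+u^2,\qquad t_1=\mu t-\frac a\lambda u^2,\qquad
\text{where}\quad u=\frac{s-at/\lambda}{1+a^2/\lambda^2}.
\end{equation}
All the error terms in this section are uniform in $a$.

\begin{lemma}[\textbf{Finite normal form}]\label{lem:jet}
There are a polynomial $F=s+\sum_{2\leq i+j\leq q+1}F_{ij}(a)s^it^j$ and a number
$\kappa=\kappa(a)$, both continuous in $a$, such that
\[
F_1=\lambda F+\lambda\kappa s^{q+1}+\bigO\big((|s|+|t|)^{q+2}\big).
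\]
Moreover $\kappa(0)\neq0$.
\end{lemma}

\begin{proof}
Start from $F=s$, for which $F_1-\lambda F=u^2$. Adding $\beta s^it^j$ to $F$
changes $F_1-\lambda F$ by $(\lambda^i\mu^j-\lambda)\beta s^it^j$ plus terms of
higher degree. Since $|\mu|\leq1/4$, the factor $\lambda^i\mu^j-\lambda$ can
vanish only if $j=0$ and $i\equiv1\pmod q$. So, degree by degree, we can remove
all monomials of degree at most $q+1$ except $s^{q+1}$.

For $a=0$ the line $t=0$ is invariant, $H_0$ acts on it as $p$, and $\xi=F(s,0)$
is a local coordinate on it. If $\kappa(0)=0$, then in this coordinate
$p^{\circ q}(\xi)=\xi+\bigO(\xi^{q+2})$, contrary to (P2).
\end{proof}

\begin{prop}[\textbf{Critical tube}]\label{prop:tube}
There is $\eps>0$ such that $(x,y)\in K_a^+$ whenever $|a|\leq\eps$,
$|x|\leq\eps$ and $|y|\leq3r$.
\end{prop}

\begin{proof}
Choose $a_0\in(0,1/2)$ such that $\kappa(a)\neq0$ for $|a|\leq a_0$. For small
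$\rho>0$ consider the bounded open set
\[
C=\{(a,x,y)\in\C^3:\ |a|<a_0,\ |t|<|s|<\rho\}.
\]
On $C$, equation \eqref{eq:st} and Lemma~\ref{lem:jet} give
\begin{align*}
|s_1|&=|s|+\bigO(|s|^2), & |t_1|&\leq\tfrac14|s|+\bigO(|s|^2),\\
F&=s\,(1+\bigO(s)), & F_1&=\lambda F\,\big(1+\kappa F^q+\bigO(s^{q+1})\big).
\end{align*}
Since $\lambda^q=1$, the function $W=-1/(q\kappa F^q)$ satisfies
\[
W_1=W\big(1-q\kappa F^q+\bigO(s^{q+1})\big)=W+1+\bigO(s).
\]
We can therefore fix $\rho$ so that, everywhere on $C$,
\begin{equation}\label{eq:petal}
|F|\geq\tfrac12|s|,\qquad |t_1|<|s_1|<2|s|,\qquad \re W_1>\re W+\tfrac12 .
\end{equation}
Let $M$ be a bound for $|W|$ on $C\cap\{|s|\geq\rho/2\}$, and put
$\Omega=C\cap\{\re W>M\}$. On $\Omega$ we have $|s|<\rho/2$. So by
\eqref{eq:petal} the map $\widehat H(a,x,y)=(a,H_a(x,y))$ sends the bounded open
set $\Omega$ into itself.

By (P1), the points $(0,p^{\circ n}(0),0)$ have $t=0$, $s\neq0$ and $s\to0$. They
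lie in $C$ for all large $n$, so $\re W\to+\infty$ along them by
\eqref{eq:petal}. Hence $(0,p^{\circ N}(0),0)\in\Omega$ for some $N\geq1$. The map
$\widehat H^{\circ N}$ sends the whole compact set
$\{0\}\times\{0\}\times\cD_{3r}$ to this point. It therefore sends a neighborhood
of that set into $\Omega$.
\end{proof}

We now fix $\eps$, small enough that also $3r\eps\leq1$ and $|c(a)|\leq2$ for
$|a|\leq\eps$. Put
\[
B=\D_\eps\times\D_{3r}.
\]
Lemma~\ref{lem:escape} applies whenever $(a,y)\in B$. Taking $a=0$ in that lemma
and in Proposition~\ref{prop:tube}, we see that
\begin{equation}\label{eq:Jp}
\eps\leq|\zeta|\leq3\qquad\text{for all }\zeta\in J_p .
\end{equation}

\section{Vertical graphs and the set $J^+$}\label{sec:motion}

\begin{lemma}[\textbf{Simple roots}]\label{lem:simple}
Let $(a,y)\in B$, $n\geq0$ and $|w|=3$. All roots $x$ of the equation
$x_n(a,x,y)=w$ are simple and lie in $\cD_3$.
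\end{lemma}

\begin{proof}
Let $x$ be a root. By Lemma~\ref{lem:escape}, $n$ is the first index with
$|x_n|\geq3$, so $|x|\leq3$. By the same lemma the orbit escapes, and $|y_k|<3r$
for $k\leq n$. Proposition~\ref{prop:tube} then gives $|x_k|>\eps$ for $k\leq n$.

The derivatives $d_k=\partial x_k/\partial x$ satisfy
$d_{k+1}=2x_kd_k+a^2d_{k-1}$, with $d_0=1$ and $d_{-1}=0$. If $k<n$ and
$|d_k|\geq\eps|d_{k-1}|$, then
\[
|d_{k+1}|\geq2\eps|d_k|-\eps^2|d_{k-1}|\geq\eps|d_k| .
\]
By induction $|d_n|\geq\eps^n>0$.
\end{proof}

The roots thus form an unbranched covering of the simply connected domain $B$.
For each $n$ and each $w$ with $|w|=3$ we obtain a factorization
\begin{equation}\label{eq:factor}
x_n(a,x,y)-w=\prod_{i=1}^{2^n}\big(x-g_i(a,y)\big),
\end{equation}
where the $g_i:B\to\cD_3$ are holomorphic and have pairwise disjoint graphs.

\begin{defn}
Let $\F_n$ be the set of all the functions $g_i$ in \eqref{eq:factor}, as $w$
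runs over the circle $|w|=3$. Let $\Lam$ be the set of all locally uniform limits
of sequences $f_j\in\F_{n_j}$ with $n_j\to\infty$.
\end{defn}

\begin{lemma}\label{lem:graphs}
The families $\F_n$ have the following properties.
\begin{itemize}
\item[(a)] Two functions in $\bigcup_n\F_n$ either coincide or differ at every
point of $B$.
\item[(b)] Every $f\in\F_n$ satisfies $f(0,y)=f(0,0)$ and $f(-a,-y)=f(a,y)$.
\item[(c)] For every $f\in\F_{n+1}$ there is $g\in\F_n$ such that, on $B$,
\begin{equation}\label{eq:inv0}
f(a,y)^2+c(a)+ay=g\big(a,af(a,y)\big).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem:escape} an orbit meets $\{|x|=3\}$ at most once. So graphs
that meet have the same $n$ and the same $w$, and hence coincide.

(b) We have $x_n(0,x,y)=p^{\circ n}(x)$, and $x_n(-a,x,-y)=x_n(a,x,y)$ because
$c$ is even. So $f(0,\cdot)$ takes finitely many values and is constant. Also
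$f(-a,-y)$ belongs to $\F_n$ and agrees with $f$ at the origin, so (a) applies.

(c) Note that $(a,af(a,y))\in B$. Let $w$ be the constant value of $x_{n+1}$ on
the graph of $f$. Substitute $H_a(f(a,y),y)$ for $(x,y)$ in \eqref{eq:factor}.
The left side vanishes identically on $B$, hence so does one factor on the right.
\end{proof}

\begin{thm}[\textbf{Holomorphic motion of $J^+$}]\label{thm:motion}
There are holomorphic functions $f_\zeta:B\to\cD_3$, for $\zeta\in J_p$, such that
$(\zeta,a,y)\mapsto f_\zeta(a,y)$ is continuous and the following hold.
\begin{itemize}
\item[(a)] For each $(a,y)\in B$, the map $\zeta\mapsto f_\zeta(a,y)$ is a
bijection from $J_p$ onto the slice $\{x:(x,y)\in J_a^+\}$.
\item[(b)] $f_\zeta(0,y)=\zeta$ and $f_\zeta(-a,-y)=f_\zeta(a,y)$.
\item[(c)] $f_\zeta(a,y)^2+c(a)+ay=f_{p(\zeta)}\big(a,af_\zeta(a,y)\big)$.
\end{itemize}
\end{thm}

\begin{proof}
By Montel's theorem, $\Lam=\bigcap_N\overline{\bigcup_{n\geq N}\F_n}$ is compact
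in the topology of locally uniform convergence. By Lemma~\ref{lem:graphs}(a) and
Hurwitz's theorem, the difference of two members of $\Lam$ is either identically
zero or nowhere zero. So evaluation at any point of $B$ is injective on $\Lam$.
We claim that for each $(a,y)\in B$
\begin{equation}\label{eq:slice}
\{f(a,y):f\in\Lam\}=\{x:(x,y)\in J_a^+\}.
\end{equation}

Let $f=\lim f_j$, with $f_j\in\F_{n_j}$ and $n_j\to\infty$. The point
$(f_j(a,y),y)$ escapes, and its orbit has $|x_k|\leq3$ for $k\leq n_j$. Thus
$(f(a,y),y)$ is a limit of escaping points, and its orbit has $|x_k|\leq3$ for
all $k$. It lies in $J_a^+$.

Conversely, let $(x,y)\in J_a^+$. By Lemma~\ref{lem:escape}, $K_a^+$ is closed in
$\C\times\D_{3r}$, so $|x_n|<3$ at $(x,y)$ for all $n$. Any small ball around
$(x,y)$ contains an escaping point, at which $|x_n|>3$ for all large $n$. As the
ball is connected, for each large $n$ it contains a point where $|x_n|=3$. So
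there are $n_j\to\infty$, $f_j\in\F_{n_j}$ and $y^{(j)}\to y$ with
$f_j(a,y^{(j)})\to x$. A subsequence of $(f_j)$ converges to some $f\in\Lam$, and
$f(a,y)=x$. This proves \eqref{eq:slice}.

At $(a,y)=(0,0)$ the slice is $J_p$. Hence $f\mapsto f(0,0)$ is a continuous
bijection from the compact space $\Lam$ onto $J_p$, and so a homeomorphism. Let
$\zeta\mapsto f_\zeta$ be its inverse. This gives the continuity and (a). Part (b)
follows from Lemma~\ref{lem:graphs}(b) in the limit. Passing to the limit along a
subsequence in Lemma~\ref{lem:graphs}(c), we find $g\in\Lam$ satisfying
\eqref{eq:inv0} with $f=f_\zeta$. At the origin this reads $g(0,0)=p(\zeta)$, so
$g=f_{p(\zeta)}$.
\end{proof}

\begin{lemma}\label{lem:expansion}
For $\zeta\in J_p$, $|a|\leq\eps/2$ and $|y|<3r$,
\[
\left|f_\zeta(a,y)-\zeta+\frac{ay}{2\zeta}\right|\leq\frac{6|a|^2}{\eps^2}.
\]
\end{lemma}

\begin{proof}
The functions $c$ and $f_{p(\zeta)}$ are even, so their differentials vanish at
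the origin. Differentiating Theorem~\ref{thm:motion}(c) with respect to $a$ at
$a=0$ therefore gives $2\zeta\,\partial_af_\zeta(0,y)+y=0$. Thus the Taylor series
of $f_\zeta(\cdot,y)$ begins with $\zeta-ay/(2\zeta)$. By Cauchy's estimates the
remainder is at most $3\sum_{k\geq2}(|a|/\eps)^k\leq6|a|^2/\eps^2$.
\end{proof}

\section{The conjugacy}\label{sec:conj}

Put $E=J_p\times\cD_r$ and $\partial E=J_p\times\partial\D_r$. Let $G$ be the
group of homeomorphisms of $E$ which preserve the first coordinate and fix
$\partial E$ pointwise. We show that an element of $G$ removes any small
perturbation of the model map.

\begin{prop}[\textbf{Rigidity of the model}]\label{prop:model}
Let $0<|a|<\eps^2/r$. Let $e_\zeta(z)$ be continuous on $J_p\times\D_{3r}$ and
holomorphic in $z$, with $|e_\zeta(z)|\leq|a|^2/16$. Put
\[
\sigma(\zeta,z)=\psi_a(\zeta,z)+(0,e_\zeta(z)).
\]
Then $\psi_a$ and $\sigma$ map $E$ into $E\setminus\partial E$, and there is
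$\theta\in G$ with $\theta\circ\psi_a=\sigma\circ\theta$.
\end{prop}

\begin{proof}
Write $\psi=\psi_a$ and $\psi(\zeta,z)=(p(\zeta),\ell_\zeta(z))$, where
$\ell_\zeta(z)=a\zeta-a^2z/(2\zeta)$. By \eqref{eq:Jp},
\[
|a|^2/6\leq|\ell_\zeta'|\leq1/3 .
\]
The two disks $\ell_{\pm\zeta}(\cD_{2r})$ have centers $\pm a\zeta$ and radius
$r|a|^2/|\zeta|<|a\zeta|$. So they are disjoint and contained in $\D_1$. Hence
$\psi$ maps $E$ injectively into $E\setminus\partial E$. Also
$\psi(E\setminus\partial E)$ is open in $E$, because $p:J_p\to J_p$ is a local
homeomorphism.

\smallskip
\noindent\textbf{Step 1.} \emph{There is $S\in G$, $\frac32$-Lipschitz on each
fiber, with $\sigma=S\circ\psi$ on $E$.}

Let $\chi(z)=\min\{1,\max\{0,2-|z|/r\}\}$. This function is $1/r$-Lipschitz,
equals $1$ on $\cD_r$, and vanishes outside $\D_{2r}$. On $\cD_{2r}$, Cauchy's
estimate gives $|e_\zeta'|\leq|a|^2/(16r)$. So $\chi e_\zeta$, extended by zero,
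has Lipschitz constant at most $|a|^2/(8r)$ on $\C$. The function
\[
h_\zeta=(\chi e_\zeta)\circ\ell_\zeta^{-1}
\]
is then supported in $\ell_\zeta(\cD_{2r})$, with Lipschitz constant at most
$6/(8r)<1/4$. Define
\[
S\big(p(\zeta),z\big)=\big(p(\zeta),\ z+h_\zeta(z)+h_{-\zeta}(z)\big).
\]
The formula is symmetric in $\pm\zeta$, so $S$ is well defined and continuous. On
each fiber it is the identity plus a $\frac12$-Lipschitz function supported in
$\D_1$. Such a map is a bijection of $\C$, and it restricts to a bijection of
$\cD_r$ fixing the boundary. Since $E$ is compact, $S\in G$. For $|z|\leq r$ we
have $h_\zeta(\ell_\zeta(z))=e_\zeta(z)$ and $h_{-\zeta}(\ell_\zeta(z))=0$, so
$S\circ\psi=\sigma$. In particular $\sigma(E)\subset E\setminus\partial E$.

\smallskip
\noindent\textbf{Step 2.} \emph{Construction of $\theta$.}

For $\theta\in G$ define $\psi_*\theta$ to be $\psi\circ\theta\circ\psi^{-1}$ on
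$\psi(E)$, and the identity on $E\setminus\psi(E\setminus\partial E)$. These two
closed sets cover $E$ and meet in $\psi(\partial E)$, where the definitions agree.
Thus $\psi_*\theta\in G$, with inverse $\psi_*(\theta^{-1})$.

The group $G$ is complete for the metric
\[
d(\theta,\theta')=\sup_E|\theta-\theta'|+\sup_E|\theta^{-1}-\theta'^{-1}| .
\]
Define $T:G\to G$ by $T\theta=S\circ\psi_*\theta$, so that
$(T\theta)^{-1}=\psi_*(\theta^{-1})\circ S^{-1}$. Since $|\ell_\zeta'|\leq1/3$,
the operation $\psi_*$ multiplies uniform distances by at most $1/3$. Hence $T$
multiplies the first term of $d$ by at most $\frac32\cdot\frac13$, and the second
by at most $\frac13$. By the Banach fixed point theorem there is $\theta=T\theta$,
and then
\[
\theta\circ\psi=S\circ\psi_*\theta\circ\psi=S\circ\psi\circ\theta
=\sigma\circ\theta. \qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
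Take $\delta=\eps^2/(32r)$ and let $0<|a|<\delta$. Define
\[
\Gamma(\zeta,z)=\big(f_\zeta(a,z),\,z\big),\qquad
\sigma(\zeta,z)=\big(p(\zeta),\,af_\zeta(a,z)\big).
\]
By Theorem~\ref{thm:motion}(a), and since $|f_\zeta|\leq3<r$, the map $\Gamma$ is
a continuous bijection from the compact set $E$ onto $J_a^+\cap\overline V$. It
is therefore a homeomorphism, and it takes $J_p\times\D_r$ onto $J_a^+\cap V$.
Theorem~\ref{thm:motion}(c) says that $H_a\circ\Gamma=\Gamma\circ\sigma$.

By Lemma~\ref{lem:expansion}, on $J_p\times\D_{3r}$ the second coordinates of
$\sigma$ and $\psi_a$ differ by at most $6|a|^3/\eps^2\leq|a|^2/16$.
Proposition~\ref{prop:model} gives $\theta\in G$ with
$\theta\circ\psi_a=\sigma\circ\theta$. Then $\Phi=\Gamma\circ\theta$ maps
$J_p\times\D_r$ homeomorphically onto $J_a^+\cap V$, and
\[
H_a\circ\Phi=\Gamma\circ\sigma\circ\theta=\Phi\circ\psi_a . \qedhere
\]
\end{proof}

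\begin{proof}[\textbf{Proof of Corollary \ref{cor:stability}}]
If $a'$ is close enough to $a$, then Proposition~\ref{prop:model} applies with
$\sigma=\psi_{a'}$. So the conjugacy class of $\psi_a$ is locally constant on the
connected set $\{0<|a|<\delta\}$.
\end{proof}

\section{Conclusions}

The parabolic fixed point entered only through Proposition~\ref{prop:tube}.
Sections~\ref{sec:motion} and~\ref{sec:conj} apply as written to any even
holomorphic function $c(a)$, with $|c(a)|\leq2$ near $a=0$, for which that
proposition holds. For example, let $c(a)$ be a constant $c_0$ such that
$x^2+c_0$ has an attracting cycle. The cycle attracts $0$, and a trapping
neighborhood of it persists for small $a$, so the proposition holds. The same
proof then yields the model of Hubbard and Oberste-Vorth \cite{HOV2} for
$J^+\cap V$ near hyperbolic quadratic polynomials with connected Julia set. For
the consequences of Theorem~\ref{thm:main} concerning $J$ and the whole of $J^+$,
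we refer to \cite{RT1}.

\end{document}
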